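\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\zs}{z_{\mathrm{sm}}}
\newcommand{\old}{\mathrm{old}}

\begin{document}

\title{A Short Analysis of Scaling for Weighted $f$-Factors\\ in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan, He and Zhang proved that a maximum weight perfect $f$-factor of a simple graph with $n$ vertices, $m$ edges and integer weights at most $W$ can be found deterministically in $\tilde O(mn^{2/3}\log W)$ time. We give a short proof of their theorem. The main difficulty is to bound the deficiency left by one scale. We do this by exchanging a small set of edges between the factors of two consecutive scales and adding two weak duality inequalities. The argument never examines how an augmenting walk meets a blossom. The only results used without proof are the two standard versions of Edmonds search for $f$-factors, which the original proof also uses.
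\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices, $m$ edges and weights $\omega:E\to\{1,\dots,W\}$, and let $f:V\to\mathbb N_+$. In the terminology of \cite{DHZ}, a set $F\subseteq E$ is an \emph{$f$-factor} when $\deg_F(v)\le f(v)$ at every vertex, and a \emph{perfect} $f$-factor when equality holds everywhere. The task is to find a perfect $f$-factor of the largest weight.

Write $f(V)=\sum_v f(v)$. The problem can be solved in $\tilde O(mf(V))$ time by augmenting along one walk at a time \cite{Gab18}, and in randomized $\tilde O(Wf(V)^{2.373})$ time by algebraic methods \cite{GS}. For bipartite graphs, Gabow and Tarjan \cite{GT89} obtained $O(mn^{2/3}\log(nW))$ by scaling. Duan, He and Zhang \cite{DHZ} extended this bound to general graphs, up to logarithmic factors. Gabow later gave an $\tilde O(m\sqrt{f(V)}\log W)$ algorithm for multigraphs \cite{Gab20}, and an $O(mn^{2/3})$ algorithm for unweighted simple graphs \cite{Gab23}. Recent randomized algorithms for unweighted matching and its generalizations run in $n^{2+o(1)}$ time \cite{LLZ} and in $m^{1+o(1)}$ time \cite{OAI}. These later results do not give the theorem of \cite{DHZ}, and we use none of them.

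This paper gives a simpler proof of that theorem.

\begin{theorem}[\cite{DHZ}]\label{main}
A maximum weight perfect $f$-factor of a simple graph can be computed deterministically in $O(mn^{2/3}\log n\log(nW))=\tilde O(mn^{2/3}\log W)$ time.
\end{theorem}

\subsection{Technical overview}

Our algorithm keeps the outline of \cite{DHZ}, which adapts the matching algorithm of Duan, Pettie and Su \cite{DPS}. Each scale ends with $d\approx n^{2/3}$ rounds of approximate search and leaves the factor imperfect. After the last scale, exact searches add the missing edges one at a time. So one must show that each scale loses only $O(n^{2/3})$ edges against the previous one. The arXiv version of \cite{DHZ} does this by following the duals along every augmenting walk, accounting for the old and new blossoms that it meets, and pruning the walks in six phases until many of them cross a small bottleneck.

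\subparagraph*{Bounding the deficiency}
Let $F'$ and $F$ be the old and the new factor, and let $k=|F'|-|F|$. Weak duality gives two facts about the current weights that mention neither duals nor blossoms.
\begin{itemize}
\item Changing $r$ edges of $F'$ gains weight at most $O(r+dn^{2/3})$.
\item Changing $r$ edges of $F$ so that it grows by $k$ edges loses weight at least $2dk-O(r)$.
\end{itemize}
Suppose we exchange a set $D\subseteq F\oplus F'$ between the two factors so that $F$ grows by $k$. What one factor loses the other gains, so $dk=O(|D|+dn^{2/3})$. We are free to choose $D$, and cancelling cycles makes $|D|=O(n\sqrt k)$. Hence $k=O(n^{2/3})$.

\subparagraph*{Handling blossoms}
After the weights are updated, every edge of positive weight lies inside a \emph{cell} with at most about $n^{1/3}$ vertices of $G$. We discard the old factor and all old blossoms, and solve an ordinary maximum weight $f$-factor problem in each cell. This removes the need for searches from prescribed sets of vertices with unequal duals, and for the proof that such searches stay inside old blossoms.

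\subparagraph*{Borrowed ideas}
Approximate complementary slackness comes from \cite{GT89,GT91}. Dissolving large blossoms, treating small ones locally, and postponing the last augmentations come from \cite{DPS}. From \cite{DHZ} we take the use of the blowup graph, the thresholds $n^{1/3}$ and $n^{2/3}$, the form of the potential, the repair step, the idea of matching pendant edges in advance, the final weight adjustment, and the plan of comparing consecutive scales. The count in Lemma~\ref{exchange} is the known argument that an acyclic flow of value $k$ in a simple graph uses $O(n\sqrt k)$ edges; see Karger and Levine \cite{KL} and Galil and Yu \cite{GY}. We apply it to a doubled graph of the kind used for skew-symmetric flows \cite{GK}. Our contribution is the exchange analysis and the simpler scale.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions and the two cited search routines. Section~\ref{sec:algo} presents the algorithm and proves it correct, and Section~\ref{sec:time} bounds its running time.

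\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notations}
For a vertex set $S$, let $\gamma(S)$ and $\delta(S)$ be the sets of edges with two ends and with one end in $S$. Functions extend to sets by summation. For a function $p$ on vertices and an edge $e=(x,x')$, we write $p(e)=p(x)+p(x')$. Given an $f$-factor $F$, its edges are \emph{matched}. The \emph{deficiency} of $x$ is $f(x)-\deg_F(x)$, and $x$ is \emph{saturated} if this is zero. We assume that a perfect $f$-factor exists, so $n\le 2m$. (Section~\ref{sec:time} explains how to detect that there is none.)

\paragraph*{Blowup graphs}
Form $\GG=(\VV,\EE)$ by replacing each edge $e=(u,v)$ of $G$ with a path $u,e_u,e_v,v$. The vertices of $V$ are \emph{original}. The new vertices are \emph{auxiliary} and have $f(e_u)=f(e_v)=1$. The \emph{middle edge} $(e_u,e_v)$ has weight $\mu=0$, and the two \emph{side edges} have weight $\mu=\omega(e)$. A perfect $f$-factor of $\GG$ takes from each path either the middle edge or both side edges. So the perfect $f$-factors of $G$ and $\GG$ correspond bijectively, and the correspondence doubles weights. From now on we work in $\GG$. It has $O(m)$ vertices and edges, and each of its $f$-factors has at most $2m$ edges.

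\paragraph*{Blossoms}
We recall the definition from \cite{Gab18,HP}. Fix an $f$-factor $F$. Let $B_0,\dots,B_{l-1}$, $l\ge2$, be disjoint \emph{children}, each a single vertex or a previously defined blossom. Let $e_0,\dots,e_{l-1}$ be distinct edges, where $e_j$ joins $B_j$ to $B_{(j+1)\bmod l}$. The union $B$ of the children is a \emph{blossom}, with a \emph{base} vertex and a \emph{base edge} $\eta(B)\in\delta(B)$ that may be null, under the following conditions.
\begin{enumerate}
\item Let $j\ne0$. If $B_j$ is a vertex, exactly one of $e_{j-1},e_j$ is matched. If $B_j$ is a blossom, $\eta(B_j)\in\{e_{j-1},e_j\}$.
\item If $B_0$ is a vertex, it is the base, and $e_0,e_{l-1}$ are both unmatched ($B$ is \emph{light}) or both matched ($B$ is \emph{heavy}). A non-null $\eta(B)$ is incident to the base, and is matched exactly when $B$ is light. If $B_0$ is a blossom, $B$ inherits its base, base edge and type.
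\end{enumerate}
The \emph{blossom edges} of $B$ are the $e_j$ and the blossom edges of its children. A blossom is \emph{mature} if either all its vertices are saturated and $\eta(B)$ is not null, or it is light, $\eta(B)$ is null, its base has deficiency $1$ and its other vertices are saturated. Define
\[
I(B)=(\delta(B)\cap F)\oplus\{\eta(B)\},\qquad \Gamma(B)=\gamma(B)\cup I(B),
\]
where a null base edge contributes nothing. We use $\Omega$ for a laminar family of mature blossoms that contains all blossom children of its members. Its maximal members are the \emph{root} blossoms.

\begin{lemma}\label{facts}
Let $B\in\Omega$.
\begin{enumerate}
\item[(a)] Both edges at an auxiliary vertex of $B$ are blossom edges of $B$. Hence the outer end of every edge of $\delta(B)$ is auxiliary.
\item[(b)] If $B'\in\Omega$, $B'\subseteq B$ and $\eta(B')\in\delta(B)$, then $\eta(B)=\eta(B')$.
\item[(c)] $2|F\cap\Gamma(B)|=f(B)+|I(B)|-1$, and $|N\cap\Gamma(B)|\le|F\cap\Gamma(B)|$ for every $f$-factor $N$.
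\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every vertex of $B$ meets at least two blossom edges, and an auxiliary vertex has degree two. So the inner end of an edge of $\delta(B)$ is original, and its outer end is auxiliary.

(b) The base edge of a child either lies inside the parent or is the parent's base edge.

(c) Adding $2|N\cap\gamma(B)|+|N\cap I(B)|\le f(B)$ and $|N\cap I(B)|\le|I(B)|$ gives $2|N\cap\Gamma(B)|\le f(B)+|I(B)|$. For $N=F$ exactly one unit is lost, to the deficient base or to the base edge. This proves the equality, and the inequality follows by integrality.
\end{proof}

\paragraph*{Complementary slackness}
Given duals $y$ on $\VV$ and $z$ on $\Omega$, let $yz(e)=y(e)+\sum_{B:\,e\in\Gamma(B)}z(B)$.

\begin{defn}\label{state}
Let $w$ be even integer edge weights, and let $\sigma\in\{0,2\}$. Let $y$ be integral, and let $z$ be even, nonnegative, and positive on root blossoms. The tuple $(F,\Omega,y,z)$ is a \textbf{state} for $w$ with \textbf{slack} $\sigma$ and \textbf{level} $\ell\in\mathbb Z$ if:
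\begin{enumerate}
\item $yz(e)\ge w(e)-\sigma$ for every unmatched edge, and $yz(e)\le w(e)$ for every matched edge;
\item $yz(e)\in\{w(e)-\sigma,\,w(e)\}$ for every blossom edge;
\item $y(x)\ge\ell$ for every vertex, with equality if $x$ is unsaturated.
\end{enumerate}
The slack is $2$ unless we call the state \textbf{exact}, which means $\sigma=0$.
\end{defn}

An exact state is also a state with slack $2$. The next lemma is weak duality, with an error only on the edges that change.

\begin{lemma}\label{dual}
For a state with slack $\sigma$ and level $\ell$, and any $f$-factor $N$,
\[
w(N)-w(F)\ \le\ yz(N)-yz(F)+\sigma|N\setminus F|\ \le\ 2\ell\,(|N|-|F|)+\sigma|N\setminus F|.
\]
\end{lemma}
\begin{proof}
The first inequality is condition~1 applied to the edges of $N\oplus F$. By Lemma~\ref{facts}(c),
\[
yz(N)-yz(F)\le\sum_x y(x)\bigl(\deg_N(x)-\deg_F(x)\bigr).
\]
If $y(x)>\ell$, then $x$ is saturated and $\deg_N(x)\le\deg_F(x)$. So replacing every $y(x)$ by $\ell$ does not decrease the sum.
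\end{proof}

\subsection{Edmonds search}

The next two lemmas are the only results we cite without proof. Each describes one step of a published primal-dual algorithm on an arbitrary graph.

\begin{lemma}[\textsf{ApproxSearch}; Huang and Pettie {\cite[Sections 4 and 5]{HP}}]\label{approx}
A state of level $\ell$ on $\GG$ can be turned into a state of level $\ell-1$ in $O(m\log n)$ time. New blossoms are created with $z=0$. The values of $z$ change in a single dual adjustment, by $\pm2$, and only on blossoms that are roots at that moment.
\end{lemma}

This is one iteration of their algorithm for small weights, with their parameter $\delta$ equal to $2$. Signs do not matter, since adding $2c$ to all weights and $c$ to all $y$-values changes nothing. Condition~2 persists because an edge satisfies it when it enters a blossom, and $yz$ does not change inside a blossom. Condition~3 persists because $y$ drops by $1$ at unsaturated vertices and by at most $1$ elsewhere.

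\begin{lemma}[\textsf{ExactSearch}; Gabow {\cite[Section 5]{Gab18}}]\label{exact}
Take an exact state of level $\ell$ on a subgraph of $\GG$ with $h$ vertices and edges, with any degree bounds, and an integer target $\ell'\le\ell$. In $O(h\log n)$ time one obtains an exact state that either has level $\ell'$, or has one more matched edge and level at least $\ell'$. With target $-\infty$, the search adds an edge whenever $F$ is imperfect and a perfect $f$-factor exists.
\end{lemma}

This is one search from all unsaturated vertices, stopped if their common $y$-value reaches $\ell'$. Root blossoms with $z=0$ are then discarded. The duals stay integral for the usual reason: the search structure consists of edges with $yz(e)=w(e)$, so all its $y$-values have the same parity, and every adjustment is an integer.

\section{The Scaling Algorithm}\label{sec:algo}

Set $t=\lceil n^{1/3}\rceil$ and $d=\lceil n^{2/3}\rceil$. A blossom is \emph{large} if it has more than $t$ original vertices, and \emph{small} otherwise. Write $(m+1)\mu(e)$ in binary with $s=\lfloor\log_2((m+1)W)\rfloor+1$ digits $b_1(e),\dots,b_s(e)$, the most significant first. There is one scale per digit. A scale takes only two things from the previous state.

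\paragraph*{The potential}
Let $B^+$ consist of $B$ and the outer ends of the edges in $I(B)$. Define the integer
\[
p(x)=y(x)+\frac12\sum_{B\text{ large},\ x\in B^+}z(B).
\]
The definitions of $yz$ and $p$ give
\begin{equation}\label{split}
yz(e)-p(e)=\zs(e)-\lambda(e),
\end{equation}
where
\[
\zs(e)=\sum_{B\text{ small},\ e\in\Gamma(B)}z(B),\qquad
\lambda(e)=\frac12\sum_{B\text{ large}}z(B)\Bigl(|e\cap B^+|-2\cdot\mathbf 1[e\in\Gamma(B)]\Bigr).
\]
Every edge of $\Gamma(B)$ has both ends in $B^+$, so $\lambda\ge0$.

\paragraph*{The cells}
Partition $V$ into \emph{parts}: the original vertices of each maximal small blossom form a part, and each remaining original vertex is a part by itself. The \emph{cell} of a part consists of its vertices and their auxiliary neighbors. The cells partition $\VV$, each has at most $t$ original vertices, and only middle edges join different cells.

\begin{algorithm}[ht]
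\caption{$\textsf{Scaling}(\GG,\mu,f)$}\label{alg}
$w\leftarrow0$, $y\leftarrow0$, $F\leftarrow\emptyset$, $\Omega\leftarrow\emptyset$\;
\For{$i=1,\dots,s$}{
  \tcc{repair}
  for each middle edge $(e_u,e_v)$ with $yz<w-2$, raise $y(e_u)$ until $yz=w$ on it\;\label{l:repair}
  \tcc{scaling}
  compute the potential $p$ and the cells\;
  $w(e)\leftarrow2\bigl(w(e)-p(e)+b_i(e)\bigr)-6$ for all $e\in\EE$\;\label{l:scale}
  \tcc{augmentation within cells}
  discard the state, and compute an exact state of level $0$ by Lemma~\ref{cells}\;\label{l:cells}
  \tcc{deficiency reduction}
  run \textsf{ApproxSearch} $d$ times\;
}
\tcc{completion}
$w'\leftarrow yz$ on blossom edges, $w-2$ on other unmatched edges, $w$ on other matched edges\;\label{l:adjust}
run \textsf{ExactSearch} for $w'$ with target $-\infty$ until $F$ is perfect, and return $F$\;\label{l:finish}
\end{algorithm}

\subsection{Correctness}

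The initial tuple is a state for $w=0$. The next two lemmas and Lemma~\ref{approx} show by induction that each scale ends with a state of level $-d$ for the current weights.

\begin{lemma}\label{repair}
Line~\ref{l:repair} preserves the state and its level. After line~\ref{l:scale} all weights are even, and every edge between different cells has weight at most $0$.
\end{lemma}
\begin{proof}
A middle edge $e=(e_u,e_v)$ with $yz(e)<w(e)-2$ is matched and is not a blossom edge. So $e_u$ is saturated and, by Lemma~\ref{facts}(a), lies in no blossom. Its other edge is therefore unmatched and is not a blossom edge. Hence raising $y(e_u)$ violates nothing. Afterwards $w\le yz+2$ on all middle edges.

Now let $(e_u,e_v)$ join different cells. By Lemma~\ref{facts}(a), a blossom that contains $e_u$ or $e_v$ contains both $u$ and $v$, so it is not small. Thus $\zs=0$ on this edge, and \eqref{split} gives $w-p\le yz-p+2\le2$. Its new weight is at most $2(2+1)-6=0$.
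\end{proof}

\begin{lemma}\label{cells}
Suppose $w$ is even and $w(e)\le0$ on all edges between cells. Then an exact state of level $0$ with no large blossom can be computed in $O(t^2m\log n)$ time.
\end{lemma}
\begin{proof}
Delete all edges of weight at most $0$. They can be put back unmatched at the end, because $yz\ge0$ at level $0$. The cells are now disconnected from one another.

Call an auxiliary vertex $e_v$ a \emph{leaf} of $v$ if $(v,e_v)$ is its only remaining edge. Since $G$ is simple, an original vertex has at most $t-1$ neighbors that are not leaves. As long as some original $v$ has $f(v)>t+1$ and more than $t+1$ leaves, remove a leaf of $v$ whose edge is heaviest, and decrease $f(v)$ by $1$. When this stops, every $f$-factor has degree at most $2t$ at each original vertex. A cell contains at most $\binom t2$ middle edges, so an $f$-factor has at most $3t^2$ edges in each cell.

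In each cell, start from the empty factor with $y$ equal to half the largest weight (or $0$ if no edge remains). Run \textsf{ExactSearch} with target $0$ until the level is $0$. This takes at most $3t^2+1$ searches per cell, and $O(t^2m\log n)$ time in all. The union of the results is an exact state of level $0$ on the reduced graph, and all its blossoms are small. By Lemma~\ref{dual}, its factor $F$ has maximum weight.

It remains to restore the removed leaves. Let $v$ be a vertex that lost a leaf. It still has at least $t+1$ leaves, and $f(v)\ge t+1$. At least two of these leaves are matched. Otherwise $\deg_F(v)\le t<f(v)$, and matching another leaf would increase the weight.

Leaves lie in no blossom, and the blossoms containing $v$ are nested. So by Lemma~\ref{facts}(b), at most one leaf edge at $v$ is a base edge. Choose a matched leaf edge $(v,q)$ that is not a base edge. It belongs to $I(B)$ for every $B\ni v$, so for every removed leaf $q'$ of $v$,
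\[
y(v)+\sum_{B\ni v}z(B)\ \le\ yz(v,q)\ \le\ w(v,q)\ \le\ w(v,q').
\]
Restore each such $q'$ with $y(q')=0$, add $(v,q')$ to $F$, and increase $f(v)$ by $1$. No deficiency changes, so the blossoms stay mature. The left side of the display is $yz(v,q')$, so the state stays exact.
\end{proof}

\begin{lemma}\label{correct}
Algorithm~\ref{alg} returns a maximum weight perfect $f$-factor.
\end{lemma}
\begin{proof}
After line~\ref{l:adjust} the state is exact for the even weights $w'$, and $w-2\le w'\le w$. So line~\ref{l:finish} ends with an exact state whose factor $F$ is perfect. For any perfect $f$-factor $F^*$, Lemma~\ref{dual} gives
\[
w(F)\ge w'(F)\ge w'(F^*)\ge w(F^*)-4m.
\]
Unrolling line~\ref{l:scale} shows that $w(e)=2(m+1)\mu(e)-\pi(e)$ for some function $\pi$ on vertices. All perfect $f$-factors have the same $\pi$-value, and their $\mu$-weights are even. So $w(F^*)-w(F)=2(m+1)(\mu(F^*)-\mu(F))$ is a multiple of $4(m+1)$ that is at most $4m$. Hence $\mu(F^*)\le\mu(F)$.
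\end{proof}

\section{Running Time Analysis}\label{sec:time}

Let $F_i$ be the factor at the end of scale $i$. Let $F_0$ be any perfect $f$-factor; it is used only in the analysis. The running time rests on the following lemma.

\begin{lemma}\label{loss}
For $1\le i\le s$, we have $|F_{i-1}|-|F_i|\le65^2\,n^{2/3}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Correctness is Lemma~\ref{correct}. In each scale, the repair step and the cells take $O(m)$ time, since a middle edge that needs repair has its ends in no blossom. A large blossom with $z>0$ was a root in one of the last $d$ dual adjustments, and the roots at any moment are disjoint. So listing the sets $B^+$ and computing $p$ takes $O(md)$ time. The searches take $O((t^2+d)m\log n)$ time. Thus a scale costs $O(mn^{2/3}\log n)$.

By Lemma~\ref{loss}, $|F_0|-|F_s|\le65^2sn^{2/3}$. This bounds the number of searches in line~\ref{l:finish}, each of which costs $O(m\log n)$. Since $s=O(\log(nW))$, the stated time bound follows. If feasibility is not promised, we report that no perfect $f$-factor exists when one of these searches fails or their number would exceed this bound.

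Finally, all numbers have $O(\log(nW))$ bits. If $|w|\le A$, then conditions 1--3 bound every dual of a state of level $\ell$ by $O(A+|\ell|)$. So a scale replaces $A$ by $O(A+n^{4/3})$, and $A$ remains $(nW)^{O(1)}$. In line~\ref{l:finish}, Lemma~\ref{dual} with $N=F_0$ keeps the level above $-O(mA)$.
\end{proof}

\subsection{Some basic tools}

The first tool says that the old factor is nearly optimal for the new weights, even among imperfect factors.

\begin{lemma}\label{oldfactor}
Let $w$ be the weights set in scale $i$. For every $f$-factor $N$,
\[
w(N)-w(F_{i-1})\le6\,|F_{i-1}\setminus N|+2dn/t.
\]
\end{lemma}
\begin{proof}
For $i=1$ all weights are $-6$ or $-4$, and the claim is immediate. Let $i>1$. Write $F=F_{i-1}$, let $w_\old$ be the previous weights, and consider the state just after the repair step of scale $i$.

In scale $i-1$ there was no large blossom after line~\ref{l:cells}. Each of the $d$ dual adjustments then raised $z$ by $2$ on at most $n/t$ large blossoms, because roots are disjoint. So $\sum_{B\text{ large}}z(B)\le2dn/t$. By Lemma~\ref{facts}(a), $f(B^+)\le f(B)+|I(B)|$. Together with Lemma~\ref{facts}(c), this gives
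\[
\lambda(F)\le\frac12\sum_{B\text{ large}}z(B)\Bigl(f(B^+)-2|F\cap\Gamma(B)|\Bigr)\le\frac12\sum_{B\text{ large}}z(B)\le\frac{dn}t.
\]

Put $\bar w(e)=w_\old(e)-p(e)$. The first inequality of Lemma~\ref{dual} and \eqref{split} give
\begin{align*}
\bar w(N)-\bar w(F)&\le\zs(N)-\zs(F)-\lambda(N)+\lambda(F)+2|N\setminus F|\\
&\le dn/t+2|N\setminus F|,
\end{align*}
since $\zs(N)\le\zs(F)$ by Lemma~\ref{facts}(c) and $\lambda\ge0$. Line~\ref{l:scale} makes $2\bar w-6\le w\le2\bar w-4$. Therefore
\[
w(N)-w(F)\le2\bigl(\bar w(N)-\bar w(F)\bigr)-4|N\setminus F|+6|F\setminus N|\le2dn/t+6|F\setminus N|.\qedhere
\]
\end{proof}

The second tool involves no weights or blossoms.

\begin{lemma}\label{exchange}
Let $F$ and $F'$ be $f$-factors of $\GG$ with $|F'|-|F|=k\ge1$. There is a set $D\subseteq F\oplus F'$ such that $F\oplus D$ and $F'\oplus D$ are $f$-factors, $|F\oplus D|=|F|+k$, and $|D|\le16n\sqrt k$.
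\end{lemma}
\begin{proof}
At every vertex, pair as many edges of $F\setminus F'$ as possible with edges of $F'\setminus F$. The pairs split $F\oplus F'$ into alternating trails (walks with no repeated edge). Each trail has at most one more edge from $F'$ than from $F$. So we can choose $k$ trails that have one more, and these begin and end with unpaired edges of $F'$. Let $D$ be their union. A vertex $x$ has $\max\{0,\deg_{F'}(x)-\deg_F(x)\}$ unpaired edges of $F'$. Hence its degrees in $F\oplus D$ and $F'\oplus D$ lie between $\deg_F(x)$ and $\deg_{F'}(x)$. So $D$ has all the required properties except the size bound.

Give each chosen trail a direction, and form a digraph on the nodes $\VV\times\{0,1\}$. An edge traversed from $x$ to $x'$ becomes the arc $(x,0)\to(x',1)$ if it is in $F'$, and the arc $(x,1)\to(x',0)$ if it is in $F$. Each edge of $D$ gives one arc, and the trails become $k$ directed walks from layer $0$ to layer $1$.

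A directed cycle has equally many edges of $F$ and $F'$ at each vertex of $\GG$. Removing its edges from $D$ thus changes no degree in $F\oplus D$ or $F'\oplus D$. Remove cycles until the digraph is acyclic. This preserves outdegree minus indegree at every node, so the remaining arcs split into $k$ directed paths. Each path is a trail in $\GG$.

Number the $2n$ nodes of $V\times\{0,1\}$ from $1$ to $2n$ in topological order. Between consecutive visits to these nodes, a path uses the three edges that replace one edge of $G$. Call this piece a \emph{hop}, and call the difference between the numbers of its ends its \emph{span}. Each path has at most four edges outside its hops.

Different hops use different edges of the simple graph $G$, so a hop is determined by its first node and its span. Hence at most $2n\sqrt k$ hops have span at most $\sqrt k$. The spans along one path sum to less than $2n$, so at most $k\cdot2n/\sqrt k=2n\sqrt k$ hops have larger span. As $k\le2m\le n^2$, we get $|D|\le12n\sqrt k+4k\le16n\sqrt k$.
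\end{proof}

\subsection{The main proof}

\begin{proof}[Proof of Lemma~\ref{loss}]
Let $w$ be the weights of scale $i$, and suppose $k=|F_{i-1}|-|F_i|\ge1$. Take $D$ from Lemma~\ref{exchange} with $F=F_i$ and $F'=F_{i-1}$. Scale $i$ ends at level $-d$, so Lemmas~\ref{dual} and~\ref{oldfactor} give
\begin{align*}
w(F_i\oplus D)-w(F_i)&\le-2dk+2|D|,\\
w(F_{i-1}\oplus D)-w(F_{i-1})&\le6|D|+2dn/t.
\end{align*}
Since $D\subseteq F_i\oplus F_{i-1}$, the left sides sum to zero. Therefore
\[
k\le\frac{4|D|}d+\frac nt\le64\,n^{1/3}\sqrt k+n^{2/3},
\]
which forces $\sqrt k\le65\,n^{1/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHZ} R.~Duan, H.~He and T.~Zhang. A scaling algorithm for weighted $f$-factors in general graphs. In \emph{ICALP}, LIPIcs 168, 41:1--41:17, 2020. arXiv:2003.07589.

\bibitem{DPS} R.~Duan, S.~Pettie and H.-H.~Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Transactions on Algorithms}, 14(1), 2018. arXiv:1411.1919.

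\bibitem{Gab18} H.~N.~Gabow. Data structures for weighted matching and extensions to $b$-matching and $f$-factors. \emph{ACM Transactions on Algorithms}, 14(3), 2018. arXiv:1611.07541.

\bibitem{Gab20} H.~N.~Gabow. A weight-scaling algorithm for $f$-factors of multigraphs. arXiv:2010.01102, 2020.

\bibitem{Gab23} H.~N.~Gabow. Maximum cardinality $f$-matching in time $O(n^{2/3}m)$. arXiv:2311.14236, 2023.

\bibitem{GS} H.~N.~Gabow and P.~Sankowski. Algebraic algorithms for $b$-matching, shortest undirected paths, and $f$-factors. In \emph{FOCS}, 2013.

\bibitem{GT89} H.~N.~Gabow and R.~E.~Tarjan. Faster scaling algorithms for network problems. \emph{SIAM Journal on Computing}, 18(5), 1989.

\bibitem{GT91} H.~N.~Gabow and R.~E.~Tarjan. Faster scaling algorithms for general graph-matching problems. \emph{Journal of the ACM}, 38(4), 1991.

\bibitem{GY} Z.~Galil and X.~Yu. Short length versions of Menger's theorem. In \emph{STOC}, 1995.

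\bibitem{GK} A.~V.~Goldberg and A.~V.~Karzanov. Maximum skew-symmetric flows and matchings. \emph{Mathematical Programming}, 100, 2004.

\bibitem{HP} D.~Huang and S.~Pettie. Approximate generalized matching: $f$-matchings and $f$-edge covers. \emph{Algorithmica}, 84, 2022. arXiv:1706.05761.

\bibitem{KL} D.~R.~Karger and M.~S.~Levine. Finding maximum flows in undirected graphs seems easier than bipartite matching. In \emph{STOC}, 1998.

\bibitem{LLZ} G.~Z.~Li, J.~Li and J.~Zhang. Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.

\bibitem{OAI} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \url{github.com/openai/math}, 2026.

\end{thebibliography}

\end{document}
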